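\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\rcr}{\operatorname{rcr}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{How many planes does a graph with $m$ edges need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10; secondary 05C70, 05C35, 05B40}
\keywords{thickness, $k$-planar crossing number, fractional packing, midrange crossing constant}

\begin{document}

\begin{abstract}
The \emph{thickness} of a graph is the least $k$ for which its $k$-planar crossing number vanishes. Dean, Hutchinson, and Scheinerman [\emph{J. Combin. Theory Ser. B} {\bf 52}, 147--151 (1991)] showed that a graph with $m$ edges has thickness at most $\sqrt{m/3}+3/2$, and conjectured that the true maximum is $\sqrt{m/16}+O(1)$. We prove their conjecture, and show that every nearly extremal graph is nearly a balanced complete bipartite graph. We also show that the $k$-planar crossing number of $K_n$ is $(\kappa/8+o(1))n^4/k^2$ as $k$ and $n/k$ tend to infinity, where $\kappa$ is the midrange crossing constant. The results have rectilinear counterparts.
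\end{abstract}

\maketitle

\section{Introduction}

This paper proves a conjecture of Dean, Hutchinson, and Scheinerman \cite{DHS}. It continues the study by Asplund et al.\ \cite{blocks} of how the edges of a graph are best shared among many planes.

All graphs are finite and simple. The \emph{crossing number} $\Cr(G)$ is the least number of crossings with which $G$ can be drawn in the plane. Tutte \cite{Tutte} defined the \emph{thickness} $\theta(G)$ as the least number of planar graphs whose union is $G$. The \emph{$k$-planar crossing number} $\Cr_k(G)$, due to Owens \cite{Owens} for $k=2$ and to Shahrokhi et al.\ \cite{SSSV} in general, is the least value of $\Cr(G_1)+\dots+\Cr(G_k)$ over all ways to write $G=G_1\cup\dots\cup G_k$. Thus $\Cr_k(G)=0$ exactly when $\theta(G)\le k$. For a survey on thickness, see \cite{MOS}.

Pach, Sz\'ekely, T\'oth, and T\'oth \cite{PSTT} proved that
\begin{equation}\label{eq:pstt}
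\Cr_k(G)\le \frac{2}{k^2}\Cr(G)
\end{equation}
for every graph $G$. Asplund et al.\ \cite{blocks} used resolvable block designs to replace the $2$ by $1+o(1)$ as $k\to\infty$, which is best possible. These bounds give the rate at which crossings disappear as planes are added. They do not say how many planes remove the last crossing.

Dean, Hutchinson, and Scheinerman \cite{DHS} studied that question in terms of the number $m$ of edges, and proved
\begin{equation}\label{eq:dhs}
\theta(G)\le \sqrt{m/3}+3/2 .
\end{equation}
Complete graphs have thickness $\sqrt{m/18}+O(1)$ \cite{BH}. Complete bipartite graphs need more planes: Euler's formula gives $\theta(K_{t,t})\ge t^2/(4t-4)>t/4$ for $t\ge2$, and Beineke, Harary, and Moon \cite{BHM} showed that this is essentially the truth. It was conjectured in \cite{DHS} that every graph satisfies $\theta(G)\le\sqrt{m/16}+O(1)$. We know of no earlier improvement to the leading constant in \eqref{eq:dhs}. We prove the conjecture.

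\begin{theorem}\label{th:main}
Every graph $G$ with $m$ edges satisfies $\theta(G)\le \sqrt m/4+O(1)$. More precisely, $\theta(G)\le\sqrt m/4+56$ for all sufficiently large $m$.
\end{theorem}

Consequently, for large $k$, the least number of edges in a graph with $\Cr_k(G)>0$ lies between $16(k-56)^2$ and $16k^2$. We have not optimized the number $56$, and we do not estimate how large $m$ must be. The first half of the proof describes the nearly extremal graphs.

\begin{theorem}\label{th:stab}
For every $\sigma>0$ there are $\delta>0$ and $m_0$ with the following property. If $m\ge m_0$, and $G$ has at most $m$ edges and $\theta(G)>(1-\delta)\sqrt m/4$, then $G$ has disjoint vertex sets $A_0,B_0$, each of size at most $(1+\sigma)\sqrt m$, with at least $(1-\sigma)m$ edges between them.
\end{theorem}

We also consider complete graphs far beyond the range where they fit into $k$ planes. Pach, Spencer, and T\'oth \cite{PST} proved that the least crossing number of a graph with $n$ vertices and $e$ edges is $(\kappa+o(1))e^3/n^2$ when $e/n\to\infty$ and $e=o(n^2)$. The constant $\kappa>0$ is the \emph{midrange crossing constant}. The order of magnitude of $\Cr_k(K_n)$ was found in \cite{SSSV}, and the constants were improved in \cite{SZ}. We identify the constant for large $k$.

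\begin{theorem}\label{th:complete}
If $k\to\infty$ and $n/k\to\infty$, then $\Cr_k(K_n)=\left(\frac{\kappa}{8}+o(1)\right)\frac{n^4}{k^2}$.
\end{theorem}

The value of $\kappa$ remains unknown. Pach and T\'oth \cite{PT} gave a construction showing $\kappa\le 8/(9\pi^2)$, and Lepsveridze and Sol\'e-Pi \cite{LS} recently improved on it. Hence the constant in Theorem~\ref{th:complete} is less than $1/88$, while the bound of \cite{blocks} together with $\Cr(K_n)\le n^4/64$ gives $1/64$.

Allowing only straight-line drawings in each plane, we obtain the \emph{rectilinear $k$-planar crossing number} $\rcr_k(G)$ and the rectilinear midrange crossing constant $\overline\kappa$ \cite{PST}.

\begin{theorem}\label{th:rect}
Theorems~\ref{th:main} and~\ref{th:stab} hold with $\theta(G)$ replaced by the least $k$ for which $\rcr_k(G)=0$. Theorem~\ref{th:complete} holds with $\rcr_k$ and $\overline\kappa$ in place of $\Cr_k$ and $\kappa$.
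\end{theorem}

\section{Methodology}\label{sec:method}

As in \cite{PSTT,blocks}, we fill each plane with vertex-disjoint pieces that are drawn apart from each other. The pieces now come from a linear program rather than from a block design. This passage from fractional to integral packings goes back to Haxell and R\"odl \cite{HR}. It loses $o(\sqrt m)$ planes, which is affordable unless the graph is nearly complete bipartite. Following the stability method of Simonovits \cite{Sim}, we treat that case by a separate construction.

We write $\alpha\ll\beta$ to mean that $\alpha$ is chosen small enough in terms of $\beta$ and the constants chosen before it.

Adding a vertex of degree at most one preserves planarity. Therefore
\begin{equation}\label{eq:peel}
\theta(G-v)\le k\ \text{ and }\ \deg(v)\le k\quad\text{imply}\quad\theta(G)\le k .
\end{equation}
A graph with at most $m$ edges has a vertex of degree at most $\sqrt{2m}$, so repeated use of \eqref{eq:peel} gives
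\begin{equation}\label{eq:crude}
\theta(G)\le\sqrt{2m}.
\end{equation}

We use Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. \emph{For all $r$ and $\eta>0$ there is $\beta>0$ with the following property. Let the edges of a hypergraph have size at most $r$ and carry nonnegative weights. Suppose that the edges through any vertex have total weight at most $1$, and those through any two vertices have total weight at most $\beta$. Then there is a matching whose size is at least $1-\eta$ times the total weight.}

By a \emph{copy} of a graph we mean a labelled, not necessarily induced copy, and $|H|$ is the number of vertices of $H$.

\begin{lemma}\label{lem:pack}
Fix a finite family of graphs and $K,\eta>0$. Let $n$ and $k$ be sufficiently large, and let $G$ have $n$ vertices. Give each copy $H$ in $G$ of a member of the family a weight $0\le w(H)\le Kn^{2-|H|}$. Suppose that the copies through any edge have total weight at most $1$, and those through any vertex have total weight at most $k$. Then $G$ contains at least $(1-\eta)\sum_Hw(H)$ edge-disjoint copies that can be split into $k$ classes, each consisting of vertex-disjoint copies.
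\end{lemma}

\begin{proof}
Form a hypergraph on $E(G)\cup(V(G)\times\{1,\dots,k\})$. For each copy $H$ and each $\ell$, give the hyperedge $E(H)\cup(V(H)\times\{\ell\})$ the weight $w(H)/k$. Every element receives weight at most $1$. Two edges of $G$ span at least three vertices, so they share weight $O(1/n)$. Any other two elements share weight $O(1/k)$. Now apply Kahn's theorem.
\end{proof}

We also use a standard supersaturation fact (compare \cite{ES}), which follows by applying Jensen's inequality in each coordinate. If $|V|=n$, $T\subseteq V^r$, and $|T|\ge cn^r$, then at least
\begin{equation}\label{eq:boxes}
c^{\,s_1\cdots s_r}\,n^{s_1+\dots+s_r}
\end{equation}
choices of sequences $S_i\in V^{s_i}$ satisfy $S_1\times\dots\times S_r\subseteq T$.

\section{Proof of Theorem~\ref{th:stab}: the nearly extremal graphs}

Choose constants
$$1/m\ll 1/K\ll 1/s\ll\zeta\ll\xi\ll\eta\ll\delta\ll\sigma,$$
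where $s$ and $1/\xi$ are integers. By \eqref{eq:peel} we may assume that all degrees exceed $(1-\delta)\sqrt m/4$, so $G$ has at most $9\sqrt m$ vertices. Add isolated vertices until there are $n=\lceil 9\sqrt m\,\rceil$. Put $k=\lfloor(1-2\delta)\sqrt m/4\rfloor$.

\subsection{Prices on edges and vertices}

We use two planar pieces, each with $q=6s+2$ edges. The first is $Q_1=K_{2,3s+1}$. The second, $Q_2$, is a path on $2s+1$ vertices together with two further vertices joined to the whole path.

Maximize $q\sum_Hw(H)$ over all weightings of the copies of $Q_1$ and $Q_2$ allowed in Lemma~\ref{lem:pack}. Suppose the maximum is at least $e(G)-\eta n^2$. Then the lemma puts all but $2\eta n^2$ edges into $k$ planes without crossings. By \eqref{eq:crude}, the remaining edges need at most $2\sqrt\eta\,n\le\delta\sqrt m/4$ planes. This contradicts the assumption on $\theta(G)$.

So the maximum is less than $e(G)-\eta n^2$. Take an optimal solution of the dual program, and write its variables as $1-a_e$ for edges, $2y_v$ for vertices, and $z_H$ for the upper bounds on $w(H)$. Then $a_e\le1$ and $y_v,z_H\ge0$. With $Y=\sum_vy_v$, we have
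\begin{gather}
\sum_{e\in E(H)}a_e-2\sum_{v\in V(H)}y_v\le z_H\quad\text{for every copy }H,\label{eq:dual1}\\
\sum_ea_e\ \ge\ 2kY+\eta n^2+\sum_HKn^{2-|H|}z_H.\label{eq:dual2}
\end{gather}
Since $\sum a_e\le m$, we get $Y\le n$. Also, at most $n^{|Q_i|}/K$ copies of $Q_i$ have $z_H\ge1$.

Delete the vertices with $y_v>1/\xi$; there are at most $\xi n$ of them. Round each $y_v$ up and each $a_e$ down to a multiple of $\xi$, and delete the edges with $a_e\le0$. This preserves \eqref{eq:dual1} and lowers $\sum a_e-2kY$ by at most $3\xi n^2$.

Call an ordered edge $(u,v)$ \emph{bad} if $a_{uv}>y_u$. Call an ordered triangle $(u,v,w)$ \emph{bad} if $a_{uv}+a_{uw}+a_{vw}>y_u+y_v$. In both cases the two sides differ by at least $\xi$. An unordered edge or triangle is bad if some ordering of it is. We claim that there are at most $\zeta n^2$ bad edges and at most $\zeta^2n^3$ bad triangles.

Suppose there are more bad triangles. Then a fraction of them depending only on $\xi$ have the same six values $y_u,y_v,y_w,a_{uv},a_{uw},a_{vw}$. Apply \eqref{eq:boxes} to these with $(s_1,s_2,s_3)=(s+1,s,2)$, and discard the $O(n^{2s+2})$ choices that repeat a vertex. We obtain at least $cn^{|Q_2|}$ copies of $Q_2$ whose paths alternate between the first two coordinates, where $c>0$ depends only on $s,\zeta,\xi$. For each of them the left side of \eqref{eq:dual1} is at least $2s\xi-6/\xi\ge1$. This is impossible, as $1/K<c$. For bad edges use $Q_1$ with $(s_1,s_2)=(3s+1,2)$ in the same way; the left side of \eqref{eq:dual1} is then at least $6s\xi-4/\xi\ge1$. This proves the claim.

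Delete the bad edges, and the edges that lie in more than $\zeta n$ bad triangles. At most $4\zeta n^2$ edges are lost, so
\begin{equation}\label{eq:left}
\sum_ea_e\ge 2kY+\eta n^2/2 .
\end{equation}
Now $a_{uv}\le\min(y_u,y_v)$ on every edge, and \eqref{eq:left} gives $Y\ge\eta n/2$. Define a probability measure on the vertices by $\nu_v=y_v/Y$. Any set of at most $\zeta n$ vertices has measure at most $2\zeta/(\xi\eta)\le\delta$.

\subsection{A weighted form of Mantel's theorem}

The argument in this subsection adapts the proof of Mantel's theorem; for related inequalities on triangle packings, see \cite{GT,BW}.

Multiply all $a_e$ and $y_v$ by a common factor so that $Y=4\sqrt m$. This changes neither $\nu$ nor the bad triangles. By \eqref{eq:left},
$$\sum_e(a_e-1)\ge 2kY-m\ge(1-6\delta)m .$$
Delete the edges with $a_e\le1$. Put $b_{uv}=4(a_{uv}-1)/(y_uy_v)$ on the remaining edges, and $b_{uv}=0$ on all other pairs. For a vertex set $W$ define
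$$b(W)=\sum_{\{u,v\}\subseteq W}b_{uv}\nu_u\nu_v,\qquad d_W(u)=\sum_{v\in W}b_{uv}\nu_v .$$
With $V$ denoting the current vertex set, we have
\begin{equation}\label{eq:total}
b(V)\ge(1-6\delta)/4 .
\end{equation}
If $uv$ is an edge with $y_u\le y_v$, then
\begin{equation}\label{eq:edge}
b_{uv}\le\frac{y_u}{y_v}\left(1-\Big(1-\frac2{y_u}\Big)^2\right)\le1 .
\end{equation}

Next we show that a triangle that is not bad has total $b$-weight less than $1.4$. Name its vertices $1,2,3$ so that $y_1\le y_2\le y_3$. Put $\alpha=a_{12}+a_{13}-2$ and $\alpha'=a_{23}-1$. Then $\alpha\le2(y_1-1)$ and $\alpha+\alpha'\le y_1+y_2-3$, so
$$\frac{b_{12}+b_{13}+b_{23}}4\le\frac{\alpha}{y_1y_2}+\frac{\alpha'}{y_2^2}
=\frac{\alpha+\alpha'+\alpha(y_2-y_1)/y_1}{y_2^2}
\le\frac{3y_2-1-y_1-2y_2/y_1}{y_2^2}.$$
Write $y_2=2r^2$, so that $y_1+2y_2/y_1\ge4r$. The total weight is then at most $(6r^2-4r-1)/r^4$. The maximum of this function on $r>0$ is $1.382\ldots$, attained at $r=(3+\sqrt{21})/6$.

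Now let $uv$ be an edge of largest weight $\beta=b_{uv}$ inside a set $W$. For all $w\in W$ outside a set of measure at most $\delta$, we have
\begin{equation}\label{eq:mantel}
b_{uw}+b_{vw}\le
\begin{cases}1.4-\beta&\text{if $w$ is adjacent to both $u$ and $v$,}\\ \beta&\text{otherwise.}\end{cases}
\end{equation}
If $\beta\ge1/2$, this gives $d_W(u)+d_W(v)\le\nu(W)+2\delta$. If all weights in $W$ are below $1/2$, then $d_W\le\nu(W)/2$ everywhere on $W$. So every nonempty $W$ has a vertex $u$ with $d_W(u)\le\nu(W)/2+\delta$. Remove such vertices one at a time. Each has measure at most $\delta$, and summing gives
\begin{equation}\label{eq:upper}
b(W)\le\nu(W)^2/4+2\delta\quad\text{for every }W.
\end{equation}

Starting from $W=V$, remove a vertex $u$ as long as there is one with $d_W(u)<(\frac12-\sqrt\delta)\nu(W)$. For the final set $W$, \eqref{eq:upper} gives
$$b(V)\le b(W)+\Big(\frac12-\sqrt\delta\Big)\frac{1-\nu(W)^2+\delta}{2}
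\le\frac14-\frac{\sqrt\delta}2\big(1-\nu(W)^2\big)+3\delta .$$
By \eqref{eq:total}, we get $1-\nu(W)^2\le9\sqrt\delta$. In the rest of this section, $o(1)$ denotes a quantity that tends to $0$ with $\delta$. Thus $\nu(W)=1-o(1)$, and $d_W(u)\ge\frac12-o(1)$ for every $u\in W$.

Take an edge $uv$ of largest weight $\beta$ in this $W$. Then $\beta\ge0.45$. By \eqref{eq:mantel}, outside a set of measure $\delta$ the sum $b_{uw}+b_{vw}$ is at most $1$, and it is at most $0.95$ on common neighbors of $u$ and $v$. Its integral over $W$ is at least $1-o(1)$. Hence all of $W$, apart from measure $o(1)$, splits into
$$A_0\subseteq\{w: b_{uw}\ge1-o(1),\ b_{vw}=0\}\quad\text{and}\quad B_0\subseteq\{w: b_{vw}\ge1-o(1),\ b_{uw}=0\}.$$
The lower bounds on $d_W(u)$ and $d_W(v)$ show that both sets have measure $\frac12+o(1)$.

If $w,w'\in A_0$ are adjacent, then the triangle $uww'$ has weight above $1.4$, so it is bad. Therefore the neighbors of $w$ in $A_0$ have measure at most $\delta$, and its neighbors in $B_0$ have measure at least $\frac12-o(1)$. Finally, \eqref{eq:edge} forces $y_w=2+o(1)$, that is, $\nu_w=(1+o(1))/(2\sqrt m)$, for all $w\in A_0\cup B_0$. So $A_0$ and $B_0$ have size $(1+o(1))\sqrt m$, and at least $(1-o(1))m$ edges join them. \qed

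\section{A cyclic design and the proof of Theorem~\ref{th:main}}

In this section the constants implied by $O(\cdot)$ are absolute. We need to decompose a nearly complete bipartite graph while wasting only $O(1)$ planes. Most vertices will be joined, in each plane, to one of a few pairs of hubs, in the spirit of \cite{BHM}. We then repair the defects by local switches.

\subsection{Nearly complete bipartite graphs}

Let $A$ and $B$ be disjoint sets of sizes $2a$ and $2b$, where $k\le a,b\le3k$. Split them into pairs $A^0,\dots,A^{a-1}$ and $B^0,\dots,B^{b-1}$. Give the vertices of $A^i$ the \emph{position} $i/a$, and those of $B^j$ the position $j/b$.

Let $v\in A^i$. Exactly $k$ consecutive integers $j$ satisfy $0\le j/b-i/a<k/b$. For $1\le\ell\le k$, take the one with $j\equiv\ell\pmod k$, and call $B^{j\bmod b}$ the \emph{hub pair} of $v$ in plane $\ell$. Define the hub pairs of the vertices of $B$ symmetrically. Let $Z_\ell$ be the union of all hub pairs in plane $\ell$. The following properties are immediate.
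\begin{itemize}
\item The $k$ hub pairs of a vertex are distinct.
\item We have $|Z_\ell|\le16$, and each vertex lies in at most two of the sets $Z_\ell$.
\item Two vertices of the same pair have the same hub pair in every plane.
\item Two vertices on the same side, with positions in a common interval $[\frac{i}{100},\frac{i+1}{100})$, have the same hub pair in all but at most $0.03k+1$ planes.
\end{itemize}

\begin{lemma}\label{lem:core}
There is an absolute constant $\gamma>0$ such that the following holds for all large $k$. Let $|A|$ and $|B|$ be even and within $\gamma k$ of $4k$. Let $J$ be a bipartite graph with parts $A,B$, in which every vertex has at most $\gamma k$ non-neighbors on the other side. Let $F_1,\dots,F_k\subseteq A\cup B$ satisfy $F_\ell\cap Z_\ell=\emptyset$ and $|F_\ell|\le\gamma k$, with every vertex in at most $\gamma k$ of these sets. If
\begin{equation}\label{eq:room}
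e(J)+2\sum_\ell|F_\ell|\le(2k-104)\,|A\cup B|,
\end{equation}
then $J$ is a union of planar graphs $J_1,\dots,J_k$ such that $J_\ell$ has no vertex in $F_\ell$.
\end{lemma}

\begin{proof}
Let $v$ lie in $f(v)$ of the sets $F_\ell$, and put $c(v)=2(k-f(v))-104$. By \eqref{eq:room}, $\sum_vc(v)\ge e(J)$.

\emph{Orienting the edges.} Direct an edge from $u$ to $v$ if the position of $v$ minus that of $u$ lies in $(0,\frac12)$ modulo $1$, and break ties arbitrarily. Every outdegree is within $O(\gamma k)$ of $c(v)$. Moreover, with $O(\gamma k)$ exceptions at each vertex, an edge is directed from $u$ to $v$ exactly when $v$ belongs to a hub pair of $u$.

While some $v$ has outdegree above $c(v)$, some $w$ has outdegree below $c(w)$, and we reverse a directed path from $v$ to $w$. The path has length $t\in\{4,5\}$, according to the sides of $v$ and $w$. It uses no previously reversed edge, and no interior vertex that has already been interior $\sqrt\gamma\,k$ times.

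Such a path always exists. Each vertex is an end of $O(\gamma k)$ paths, so there are $O(\gamma k^2)$ paths in all. Thus $O(\sqrt\gamma\,k)$ vertices are barred from being interior, and each vertex meets $O(\sqrt\gamma\,k)$ reversed edges. Choose $\Delta\in[0.6,1.6)$ congruent modulo $1$ to the position of $w$ minus that of $v$. Pick the $i$-th interior vertex, on the appropriate side, within $0.01$ of the position of $v$ plus $i\Delta/t$ modulo $1$. There are at least $0.07k$ candidates, and only $O(\sqrt\gamma\,k)$ of them are excluded by the restrictions or by missing edges. Consecutive positions differ by between $0.1$ and $0.42$, so the edges point forward. At the end, every $v$ has outdegree at most $c(v)$.

\emph{Placing most edges.} Suppose $v\notin F_\ell\cup Z_\ell$. If both edges from $v$ to its hub pair in plane $\ell$ are present and directed away from $v$, put them into plane $\ell$ and say that $v$ is \emph{settled} there. Otherwise say that plane $\ell$ is \emph{vacant} for $v$. Edges not yet placed are \emph{waiting}.

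Each vertex fails to be settled in $O(\sqrt\gamma\,k)$ planes. Since $|Z_\ell|\le16$, each plane has $O(\sqrt\gamma\,k)$ unsettled vertices. It follows that every vertex is the tail or head of $O(\sqrt\gamma\,k)$ waiting edges; for heads we use that a vertex is a hub in at most two planes.

If $p$ planes are vacant for $v$, then $v$ is settled in at least $k-f(v)-2-p$ planes. So $v$ is the tail of at most $2p-100$ waiting edges. Pair up these edges so that the two heads have positions in a common interval $[\frac i{100},\frac{i+1}{100})$. At most $100$ edges remain single, so there are at most $p$ groups. Assign to each group its own vacant plane.

\emph{Switching.} We process the groups of all vertices one at a time. Initially no vertex is \emph{touched} in any plane. Consider a group $vu,vu'$ with assigned plane $\ell$, where $u=u'$ for a single edge. Choose an auxiliary plane $\ell'$ such that
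\begin{enumerate}[\rm(i)]
\item $v,u,u'$ are settled and untouched in $\ell'$;
\item $u$ and $u'$ have the same hub pair in $\ell'$;
\item the vertices $h,h'$ of the hub pair of $v$ in $\ell'$ are settled and untouched in $\ell$;
\item $\ell'$ has been auxiliary fewer than $\gamma^{1/4}k$ times.
\end{enumerate}
Move $vh$ and $vh'$ from plane $\ell'$ to plane $\ell$, and put $vu$ and $vu'$ into plane $\ell'$. Declare $v,u,u'$ touched in $\ell'$, and $h,h'$ touched in $\ell$.

A vertex plays the role of $v$, $u$, or $u'$ at most $O(\sqrt\gamma\,k)$ times. By (iv), it plays the role of $h$ or $h'$ at most $O(\gamma^{1/4}k)$ times. Likewise, each plane has $O(\gamma^{1/4}k)$ touched vertices. Hence (i) and (iii) exclude $O(\gamma^{1/4}k)$ planes. So does (iv), as there are $O(\sqrt\gamma\,k^2)$ groups. Condition (ii) excludes at most $0.03k+1$ planes. For small $\gamma$, a suitable $\ell'$ therefore always exists.

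At the end, plane $\ell$ contains no vertex of $F_\ell$. It consists of vertex-disjoint graphs $K_{2,t}$, one for each hub pair, and some further vertices. Each further vertex is joined to one or two non-hub vertices of a single $K_{2,t}$, and these neighborhoods are pairwise disjoint. Draw each $K_{2,t}$ so that the two vertices of every such neighborhood are consecutive. They then share a face, into which the further vertex fits.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: $\theta(G)\le\sqrt m/4+56$ for large $m$}

By \eqref{eq:crude}, it is enough to consider large $m$. Choose
$$1/m\ll\sigma\ll\varepsilon\ll\rho\ll\gamma,$$
with $\gamma$ from Lemma~\ref{lem:core}, and put $k=\lceil\sqrt m/4\rceil+53$. Suppose that $\theta(G)>k+2$. By \eqref{eq:peel}, we may assume that $G$ has at most $m$ edges and that all degrees exceed $k$.

\emph{Classifying the vertices.} Take $A_0,B_0$ from Theorem~\ref{th:stab}. Both have size $(1+O(\sigma))\sqrt m$. Only $O(\sigma)m$ edges are missing between them, and at most $\sigma m$ edges lie elsewhere. By the degree condition, $O(\sigma)k$ vertices lie outside $A_0\cup B_0$.

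Call $v\in A_0$ \emph{typical} if $|N(v)\triangle B_0|\le\varepsilon^2k$, and symmetrically for $v\in B_0$. All but at most $\varepsilon^2k/2$ vertices of $G$ are typical. Let
$$A=\{v:|N(v)\triangle B_0|\le\rho k\},\qquad B=\{v:|N(v)\triangle A_0|\le\rho k\},$$
and let $X$ be the set of all other vertices. Delete at most two vertices to make $|A|$ and $|B|$ even. Their edges fit into two planes, so it remains to put the rest of $G$ into $k$ planes.

Call an edge \emph{cross} if it joins $A$ to $B$, and \emph{inner} if it lies within $A$ or within $B$. The following hold, together with the statements obtained by exchanging $A$ and $B$.
\begin{itemize}
\item $\big||A|-4k\big|\le\varepsilon k$ and $|X|\le\varepsilon^2k$, and there are at most $\varepsilon^2k^2$ inner edges.
\item Every $v\in A$ has $|N(v)\triangle B|\le2\rho k$. If $v$ is typical, then $|N(v)\triangle B|\le2\varepsilon^2k$.
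\item Every $x\in X$ has $|N(x)\triangle A|\ge\rho k/2$.
\end{itemize}

Fix the sets $Z_\ell$ of the previous subsection. For each plane $\ell$, choose two typical vertices of $A\setminus Z_\ell$ and two of $B\setminus Z_\ell$ as its \emph{poles}, with all $4k$ poles distinct. We first place the edges at $X$ and the inner edges, in gadgets attached to the poles. Lemma~\ref{lem:core} will then place the unused cross edges.

The \emph{cost} of a gadget is twice its number of non-pole vertices in $A\cup B$, minus its number of cross edges. This is the amount by which the gadget raises the left side of \eqref{eq:room}.

\emph{The edges at $X$.} Let $h,h'$ be the poles of a plane that lie in $B$. A \emph{chain} of order $p\ge2$ for $x\in X$ consists of
\begin{itemize}
\item a path $a_1b_1a_2\dots b_{p-1}a_p$ with $a_i\in A$ and $b_i\in B$;
\item the edges $ha_1,\dots,ha_p$ and $h'a_1,h'a_p$;
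\item some edges from $x$ to the path.
\end{itemize}
A chain has a plane drawing with $h$ and $h'$ on the outer face: put $h$ above the path, $x$ below it, and $h'$ below $x$. Its cost is $2(2p-1)-3p=p-2$.

Put $k'=k-\lceil100\varepsilon k\rceil$. Let $x\in X$ have $d_A$ neighbors in $A$ and $d_B$ in $B$. Assume that $d_A\ge d_B$; otherwise exchange the roles of $A$ and $B$ for this $x$. Let
$$P=\max(d_A,\ d_B+k',\ 2k'),$$
and write $P=p_1+\dots+p_{k'}$ with $2\le p_\ell\le6$. In each plane $\ell\le k'$ we build a chain of order $p_\ell$ for $x$, choosing the vertices of its path one at a time. A vertex on the appropriate side is \emph{eligible} if
\begin{itemize}
\item it is typical, and is neither in $Z_\ell$, nor a pole of plane $\ell$, nor already used in that plane;
\item it has been used on fewer than $\varepsilon k$ paths;
\item it is joined by unused edges to the preceding vertex of the path and to the required poles.
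\end{itemize}
If possible, choose an eligible neighbor of $x$ whose edge to $x$ is not yet placed, and place that edge. Otherwise choose any eligible vertex.

The first condition excludes $O(\varepsilon^2k)$ vertices. The second excludes at most $11k|X|/(\varepsilon k)\le11\varepsilon k$. The third involves at most three typical vertices, each with at most $4\varepsilon k+O(\varepsilon^2k)$ used or missing cross edges. So at most $40\varepsilon k$ vertices on the appropriate side are ever ineligible, and all chains can be built.

The chains for $x$ have $P\ge d_A$ places in $A$ and $P-k'\ge d_B$ places in $B$. Hence at most $40\varepsilon k$ edges from $x$ to each of $A$ and $B$ remain unplaced. Including its edges within $X$, the vertex $x$ has at most $k-k'$ unplaced edges. We will put these into the last $k-k'$ planes at the very end.

The chains for $x$ have total cost $P-2k'$. With $d(x)=d_A+d_B$, we claim that
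\begin{equation}\label{eq:cost}
P-2k'\le \frac{d(x)}2-\frac{\rho k}5\le\Big(\frac12-\frac\rho{45}\Big)d(x).
\end{equation}
The second inequality holds because $d(x)\le9k$. For the first there are three cases.
\begin{enumerate}
\item If $P=d_A$, then $d(x)/2-(P-2k')=(4k'-d_A+d_B)/2$. This is at least $|N(x)\triangle A|/2-O(\varepsilon k)\ge\rho k/5$.
\item If $P=d_B+k'$, then $P-2k'\le d(x)/2-k'$.
\item If $P=2k'$, then the cost is $0$, while $d(x)\ge k-2-|X|$.
\end{enumerate}

\emph{The inner edges.} Take the inner edges one at a time. For an inner edge $uv$, choose a plane $\ell$ such that
\begin{itemize}
\item $u$ and $v$ are not in $Z_\ell$, are not poles of plane $\ell$, and are not yet used there;
\item the four edges from $u,v$ to the two poles on the other side are present and unused;
\item plane $\ell$ holds fewer than $\varepsilon k$ inner edges.
\end{itemize}
Put $uv$ and these four edges into plane $\ell$. This gadget has cost $0$, and it can be drawn with its poles on the outer face.

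Throughout, every vertex of $A\cup B$ is used in $O(\rho k)$ planes and has $O(\rho k)$ used or missing cross edges. Each such edge rules out at most one plane, since the poles are distinct. The last condition rules out at most $\varepsilon k$ planes. So a suitable plane always exists.

In each plane, the gadgets on the same two poles can be drawn side by side, and gadgets on different poles are disjoint. Thus all gadgets in a plane form a planar graph.

\emph{The remaining cross edges.} Let $J$ consist of the unused cross edges. Let $F_\ell$ consist of the poles of plane $\ell$ and the other vertices of $A\cup B$ in its gadgets. Since $\rho\ll\gamma$, all hypotheses of Lemma~\ref{lem:core} other than \eqref{eq:room} hold.

To check \eqref{eq:room}, let $N=|A\cup B|$, let $e_0$ be the number of cross edges of $G$, and let $D=\sum_{x\in X}d(x)$. Then
$$15k^2\le e_0\le N^2/4,\qquad D\le9\varepsilon^2k^2,\qquad e_0+D\le m .$$
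By \eqref{eq:cost}, the left side of \eqref{eq:room} is at most $8k+e_0+(\frac12-\frac\rho{45})D$, where $8k$ accounts for the poles. Since $\varepsilon\ll\rho$,
$$\Big(e_0+\big(\tfrac12-\tfrac\rho{45}\big)D\Big)^2\le e_0(e_0+D)-\frac{2\rho}{45}e_0D+\frac{D^2}4\le e_0m\le\frac{N^2m}4 .$$
So the left side of \eqref{eq:room} is at most
$$8k+\frac{N\sqrt m}2\le 2N+2N(k-53)=(2k-104)N,$$
as required.

Lemma~\ref{lem:core} gives planar graphs $J_\ell$, and $J_\ell$ is vertex-disjoint from the gadgets of plane $\ell$. The last $k-k'$ planes contain no vertex of $X$ yet. Add the vertices of $X$ to them one at a time, giving each at most one edge per plane to the vertices already present. This places all remaining edges and preserves planarity. Hence $\theta(G)\le k+2$, a contradiction. As $k+2<\sqrt m/4+56$, the proof is complete. \qed

\section{Proof of Theorem~\ref{th:complete}}\label{sec:complete}

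Fix a small $\varepsilon>0$. In this section $o(1)$ refers to $k\to\infty$ and $n/k\to\infty$.

The lower bound follows the argument of \cite{PSTT}. There is a constant $C$ such that every graph with $n$ vertices and $e\ge Cn$ edges has crossing number at least $(\kappa-\varepsilon)e^3/n^2$. No upper bound on $e$ is needed here: taking many disjoint copies of a graph preserves the ratio of its crossing number to $e^3/n^2$, and brings it into the range covered by \cite{PST}. In a $k$-planar drawing of $K_n$, the planes with fewer than $Cn$ edges hold $o(n^2)$ edges in all. By convexity, the other planes have at least $(\kappa-\varepsilon-o(1))\,n^4/(8k^2)$ crossings.

For the upper bound, we first find a fixed graph $H$ with $h$ vertices and $dh$ edges such that
\begin{equation}\label{eq:H}
\Cr(H)+\sum_{v}\deg(v)^2\le(\kappa+\varepsilon)d^3h .
\end{equation}
Take an optimal drawing of a graph from the midrange that has $d$ large and crossing number at most $(\kappa+\varepsilon/2)d^3h$. Split every vertex of degree above $d^{3/2}$ into vertices of degree at most $d^{3/2}$, each receiving consecutive edges. This adds no crossings and only $O(h/\sqrt d)$ vertices. The sum of the squared degrees becomes at most $2d^{5/2}h$. For large $d$, the new graph satisfies \eqref{eq:H} with its own values of $d$ and $h$.

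Put $k_1=\lfloor(1-\varepsilon)k\rfloor$ and $s=\lfloor2dk_1\rfloor$. Give all copies of $H$ in $K_s$ the same weight, chosen so that each edge receives total weight $1$. Each vertex then receives weight $(s-1)/(2d)\le k_1$. By Lemma~\ref{lem:pack}, all but $o(s^2)$ edges of $K_s$ can be covered by edge-disjoint copies of $H$, arranged in $k_1$ planes so that the copies in each plane are vertex-disjoint. There are at most $s^2/(2dh)$ copies.

Replace each vertex of $K_s$ by a cluster of $t=\lceil n/s\rceil$ vertices, and each edge by a $K_{t,t}$. Draw each enlarged copy of $H$ along an optimal drawing of $H$, with every cluster in a small disc. Let the edges run parallel between the discs and straight inside them. The number of crossings in this copy is at most $t^4$ times the left side of \eqref{eq:H}. Since $t=(1+o(1))n/s$, the first $k_1$ planes have at most
$$\frac{s^2}{2dh}\,(\kappa+\varepsilon)d^3h\,t^4=(\kappa+\varepsilon+o(1))\frac{n^4}{8k_1^2}$$
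crossings.

The uncovered edges of $K_{st}$, including those inside clusters, number $o(n^2)$. They form a graph with crossing number $o(n^4)$. By \eqref{eq:pstt}, this graph can be drawn in the remaining $k-k_1\ge\varepsilon k$ planes with $o(n^4/k^2)$ crossings. Since $K_n\subseteq K_{st}$, letting $\varepsilon\to0$ finishes the proof. \qed

\section{Theorem~\ref{th:rect}: rectilinear drawings}

Every planar graph has a crossing-free straight-line drawing \cite{Fary}. So $\rcr_k(G)=0$ exactly when $\theta(G)\le k$, which gives the first assertion.

For the second, repeat Section~\ref{sec:complete} with straight-line drawings in general position. The lower bound is unchanged, and \eqref{eq:pstt} holds for rectilinear crossing numbers \cite{PSTT}. Two steps need a comment.

To split a vertex of degree $g>d^{3/2}$, divide its edges among $O(g/d^{3/2})$ disjoint convex sectors, with at most $d^{3/2}$ edges in each. Move each new vertex slightly into its own sector. This creates no crossings.

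In an enlarged copy of $H$, draw all edges as segments. If the discs are small enough, two segments can cross only when the corresponding edges of $H$ cross, share an end, or coincide. The number of crossings is again at most $t^4$ times the left side of the rectilinear form of \eqref{eq:H}. \qed

\begin{thebibliography}{99}

\bibitem{blocks} J. Asplund, \'E. Czabarka, G. Clark, G. Cochran, A. Hamm, G. Spencer, L. Sz\'ekely, L. Taylor, and Z. Wang, Using block designs in crossing number bounds, \emph{J. Combin. Des.} {\bf 27} (2019).

\bibitem{BW} J. Balogh and M. C. Wigal, Packing edge disjoint cliques in graphs, preprint (2025).

\bibitem{BH} L. W. Beineke and F. Harary, The thickness of the complete graph, \emph{Canad. J. Math.} {\bf 17} (1965), 850--859.

\bibitem{BHM} L. W. Beineke, F. Harary, and J. W. Moon, On the thickness of the complete bipartite graph, \emph{Proc. Cambridge Philos. Soc.} {\bf 60} (1964), 1--5.

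\bibitem{DHS} A. M. Dean, J. P. Hutchinson, and E. R. Scheinerman, On the thickness and arboricity of a graph, \emph{J. Combin. Theory Ser. B} {\bf 52} (1991), 147--151.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} {\bf 3} (1983), 181--192.

\bibitem{Fary} I. F\'ary, On straight line representation of planar graphs, \emph{Acta Sci. Math. (Szeged)} {\bf 11} (1948), 229--233.

\bibitem{GT} E. Gy\H{o}ri and Zs. Tuza, Decompositions of graphs into complete subgraphs of given order, \emph{Studia Sci. Math. Hungar.} {\bf 22} (1987), 315--320.

\bibitem{HR} P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} {\bf 21} (2001), 13--38.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} {\bf 8} (1996), 149--157.

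\bibitem{LS} S. Lepsveridze and O. Sol\'e-Pi, On the geodesic midrange crossing constant, arXiv:2605.16700.

\bibitem{MOS} P. Mutzel, T. Odenthal, and M. Scharbrodt, The thickness of graphs: a survey, \emph{Graphs Combin.} {\bf 14} (1998), 59--73.

\bibitem{Owens} A. Owens, On the biplanar crossing number, \emph{IEEE Trans. Circuit Theory} {\bf 18} (1971), 277--280.

\bibitem{PST} J. Pach, J. Spencer, and G. T\'oth, New bounds on crossing numbers, \emph{Discrete Comput. Geom.} {\bf 24} (2000), 623--644.

\bibitem{PSTT} J. Pach, L. A. Sz\'ekely, Cs. D. T\'oth, and G. T\'oth, Note on $k$-planar crossing numbers, \emph{Comput. Geom.} {\bf 68} (2018), 2--6.

\bibitem{PT} J. Pach and G. T\'oth, Graphs drawn with few crossings per edge, \emph{Combinatorica} {\bf 17} (1997), 427--439.

\bibitem{SSSV} F. Shahrokhi, O. S\'ykora, L. A. Sz\'ekely, and I. Vr\v{t}o, On $k$-planar crossing numbers, \emph{Discrete Appl. Math.} {\bf 155} (2007), 1106--1115.

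\bibitem{SZ} A. Shavali and H. Zarrabi-Zadeh, New bounds on $k$-planar crossing numbers, preprint (2019).

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Tutte} W. T. Tutte, The thickness of a graph, \emph{Indag. Math.} {\bf 25} (1963), 567--577.

\end{thebibliography}

\end{document}
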